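\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{remark} \newtheorem{example}[theorem]{Example}}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\tD}{{\widetilde{\mathcal D}}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\csmT}{{c^T_{\mathrm{SM}}}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Segre}{s}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gr}{gr}
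\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\length}{length}

\begin{document}
\title[Vector fields, Verma modules, and CSM classes]
{Zeros of vector fields, Verma modules, and
Chern-Schwartz-MacPherson classes of Schubert cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aluffi, Mihalcea, Sch\"urmann and Su expressed the torus equivariant
Chern-Schwartz-MacPherson (CSM) class of a Schubert cell in $G/B$ through the
Segre class of the characteristic cycle of a Verma $\cD$-module. We give a short
algebraic proof of their formula, by computing both sides from one irreducible
cone. A dimension count for zeros of vector fields shows that this cone
determines the CSM class. Harish-Chandra's homomorphism shows that the
characteristic cycle is a hyperplane section of the same cone. The proof needs
no Hecke operators, orthogonality relations, index formulae, or Riemann-Hilbert
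correspondence. It also yields the equivariant form of the positivity of CSM
classes of Schubert cells in every $G/P$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
MacPherson's transformation \cite{Mac} attaches a homology class to each
constructible function on a complex variety. It commutes with proper
push-forward, and on a smooth variety it takes the function $1$ to the total
Chern class of the tangent bundle. Its value on the indicator function of a
subset is the \emph{Chern-Schwartz-MacPherson} (CSM) class of that subset.
Ohmoto \cite{Ohm} constructed the equivariant version, which we denote by
$\csmT$ when a torus $T$ acts.

This paper concerns the CSM classes of Schubert cells. Aluffi and Mihalcea
\cite{AM} computed them recursively and conjectured that their Schubert
expansions are positive. Aluffi, Mihalcea, Sch\"urmann and Su \cite{AMSS} proved
that the non-equivariant classes are effective, as a consequence of a formula
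involving Verma modules. Our purpose is to prove that formula directly.

\subsection{Statement of results}
Let $G$ be a complex semisimple group, $B=TN$ a Borel subgroup with maximal
torus $T$ and unipotent radical $N$, and $X=G/B$. The Lie algebras are
$\fg,\fb,\ft,\fn$. Let $R^+$ be the set of weights of $\fn$, let $\rho$ be half
their sum, and let $W$ be the Weyl group. For $w\in W$ put $e_w=wB$ and
$X(w)^\circ=Ne_w$, with closure $X(w)$. Let $M_w$ be the Verma module with
highest weight $-w\rho-\rho$, and let $\cM_w=\cD_X\otimes_{U(\fg)}M_w$. We write
$\Char(\cM_w)$ for its characteristic cycle in $T^*X$, and $\Segre^T$ for the
equivariant Segre class of a conic cycle; see \S\ref{ss:segre}.

\begin{theorem}[{\cite[Theorem~1.3]{AMSS}}]\label{thm:main}
For every $w\in W$,
\[
\csmT(X(w)^\circ)=\Bigl(\prod_{\alpha\in R^+}(1+\alpha)\Bigr)
\Segre^T(\Char(\cM_w))\quad\text{in }\hat H^T_*(X).
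\]
\end{theorem}

For a regular element $h\in\ft$, consider the cone
\begin{equation}\label{E:cone}
C(h,w):=\overline{\{(c\,u\cdot h,\;ue_w): c\in\C^*,\ u\in N\}}
\ \subseteq\ \fg\times X,
\end{equation}
where the dot is the adjoint action. The coordinate $c$ extends to a fiberwise
linear function $\tau$ on this cone. We identify $\ft^*$ with $\ft$ by the
Killing form, and prove two independent statements.

\begin{prop}\label{prop:csm}
For every regular $h\in\ft$ and every $w\in W$,
\[
\csmT(X(w)^\circ)=\Bigl(\prod_{\alpha\in R^+}(1+\alpha)\Bigr)\Segre^T(C(h,w)).
\]
\end{prop}

\begin{prop}\label{prop:verma}
The cycle $\Char(\cM_w)$ is the divisor of $\tau$ on $C(w\rho,w)$.
\end{prop}

Theorem~\ref{thm:main} follows, because cutting by $\tau$ does not change the
Segre class (Lemma~\ref{lem:segre}). Positivity requires only
Proposition~\ref{prop:csm}, so it can be proved without $\cD$-modules. It holds
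equivariantly.

\begin{corol}[Equivariant positivity]\label{cor:pos}
In the expansion
\[
\csmT(X(w)^\circ)=\sum_v c^T(v;w)\,[X(v)],
\]
each $c^T(v;w)$ is a nonnegative integer combination of the products
$\prod_{\alpha\in I}(1+\alpha)$, $I\subseteq R^+$. In particular it is a
polynomial in the simple roots with nonnegative coefficients. The same is true
for Schubert cells in $G/P$, for every parabolic subgroup $P\supseteq B$.
\end{corol}

Setting the roots equal to zero recovers \cite[Corollary~1.4]{AMSS}. The
equivariant nonnegativity was conjectured in \cite{AM}; we know of no earlier
proof of it.

The proof of Theorem~\ref{thm:main} in \cite{AMSS} computes the basis dual to
the CSM classes twice: once from the Demazure-Lusztig recursion of \cite{AM},
and once from an equivariant transversality theorem for Whitney stratifications.
An equivariant extension of the index formula of Sabbah and Ginzburg turns the
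resulting identity into one about characteristic cycles of constructible
functions. The Verma module then enters through the computation of its de Rham
complex by Beilinson-Bernstein and Brylinski-Kashiwara. None of these results is
used here. Besides basic facts on flag manifolds, we use the defining properties
of $\csmT$ and $\Char$, Bott-Samelson varieties, the localized top Chern class,
and Harish-Chandra's description of the center of $U(\fg)$.

Both propositions have antecedents. The idea of computing CSM classes of
Schubert cells from the zeros of the vector fields in $\fb$ is due to Huh
\cite{Huh}, and $\Pbb(C(h,w))$ is the closure of a linear section of his bundle
of isotropy Lie algebras. His argument, and its extension by Liu, Sheshmani and
Yau \cite{LSY}, requires a resolution of $X(w)$ with finitely many $B$-orbits.
The new step here is to push the localized class forward to $X$ \emph{before}
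counting dimensions, so that only the orbits in $X$ matter. Recovering CSM
classes from the Euler characteristics of the fibers of resolutions is a
familiar device; see e.g.\ \cite{Jones}. Proposition~\ref{prop:verma} is known
in substance. Descriptions of such characteristic cycles as limits go back to
Ginzburg \cite{Gi1,Gi2}; compare \cite[\S3.4]{CG}, \cite[\S6.2]{BPW}, and, for
stable envelopes, \cite[Chapter~3]{MO}. We prove it from the definition of
$\cM_w$.

\subsection{Conventions and notation}
The ground field is $\C$, and $n=\dim X=\dim\fn$. We use equivariant Borel-Moore
homology $H^T_*$ and its completion $\hat H^T_*=\prod_i H^T_i$. All fundamental
classes are equivariant. The constructions of \cite{Ful} are made equivariant by
applying them to finite dimensional approximations of the mixing space
\cite{EG}. A character of $T$ is identified with the first Chern class of the
corresponding one-dimensional module. Projective bundles parametrize lines. The
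main symbols are defined in the following places.\smallskip

$C(h,w)$, the cone attached to $h$ and $w$ \dotfill \eqref{E:cone}\smallskip

$\Segre^T$, equivariant Segre class \dotfill \S\ref{ss:segre}\smallskip

$\tD$, $\cP$, deformations of $\cD_X$ and $\cD_X/\cD_X\fn$ \dotfill
\S\ref{ss:twisted}

\section{Preliminaries on cones and flag manifolds}

\subsection{Segre classes}\label{ss:segre}
Let $E$ be a $T$-equivariant vector bundle on $X$. On any projective bundle over
$X$, write $q$ for the projection and $\zeta=c_1^T(\cO(1))$. The Segre class of
a $T$-stable conic cycle $C$ in $E$, with closure $\overline C$ in
$\Pbb(E\oplus\one)$, is
\[
\Segre^T(C)=q_*\Bigl(\frac{[\overline C]}{1-\zeta}\Bigr)\in\hat H^T_*(X).
\]
It does not change if $E$ is embedded as a subbundle of a larger equivariant
bundle, since $\cO(1)$ restricts to $\cO(1)$.

\begin{lemma}\label{lem:segre}
Let $C\subseteq E$ be a closed irreducible $T$-stable cone. Let $\tau:E\to\C$ be
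a $T$-invariant fiberwise linear function which is not identically zero on $C$.
Then
\[
\Segre^T(C)=q_*\Bigl(\frac{[\Pbb(C)]}{1-\zeta}\Bigr)=\Segre^T(\dv_C\tau).
\]
\end{lemma}

\begin{proof}
The coordinate on $\one$ and the function $\tau$ are invariant sections of
$\cO(1)$ on $\overline C$. The divisor of the first is $\Pbb(C)$. The divisor of
the second does not contain $\Pbb(C)$, so it is the closure of $\dv_C\tau$. Thus
\[
\zeta\cap[\overline C]=[\Pbb(C)]=[\overline{\dv_C\tau}].
\]
Divide by $1-\zeta$ and apply $q_*$. This proves the lemma, because the fibers
of $\overline C$ over its image have positive dimension and so
$q_*[\overline C]=0$.
\end{proof}

\subsection{Regular elements}\label{ss:regular}
Let $h\in\ft$ be regular, that is, $\alpha(h)\ne0$ for all roots $\alpha$. We
need two standard facts; see \cite[\S3.1]{CG}.
\begin{itemize}
\item[(a)] The map $u\mapsto u\cdot h$ is an isomorphism $N\to h+\fn$.
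\item[(b)] The zeros of the vector field $h$ on $X$ are the points $e_v$,
$v\in W$. They are simple, since the eigenvalues of the linearization are values
of roots on $h$.
\end{itemize}
Put $V=\C h\oplus\fn$. This is a $B$-submodule of $\fb$, and
\[
c^T(V)=\prod_{\alpha\in R^+}(1+\alpha).
\]
By (a), $C(h,v)$ is an irreducible $B$-stable cone of dimension $n+1$ in
$V\times X$. The function $\tau$ is the coefficient of $h$. The projectivization
\[
Z_v:=\Pbb(C(h,v))\subseteq\Pbb(V)\times X
\]
is the closure of the $n$-dimensional orbit $N([h],e_v)$.

\section{CSM classes and zeros of vector fields}\label{s:csm}
In this section we prove Proposition~\ref{prop:csm}. We keep the notation of
\S\ref{ss:regular}, and use the following two general results.

First, $\csmT$ extends linearly to invariant constructible functions, and for an
equivariant morphism $f:S\to X$ from a smooth projective $T$-variety it takes
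the function $p\mapsto\chi(f^{-1}(p))$ to $f_*(c^T(TS)\cap[S])$. These are the
normalization and functoriality in \cite[Theorem~1.1]{Ohm}.

Second, an invariant section of an equivariant bundle $F$ of rank $d$ on a
smooth variety $M$ defines a \emph{localized top Chern class}
\cite[\S14.1]{Ful}. This is a class of dimension $\dim M-d$ on the zero scheme,
whose image in $M$ is $c_d^T(F)\cap[M]$. It commutes with restriction to open
sets, and it is the fundamental class of the zero scheme when that scheme has
codimension $d$.

\begin{lemma}\label{lem:gamma}
The closed set
\[
\Gamma=\{([x],p)\in\Pbb(V)\times X:\text{the vector field $x$ vanishes at $p$}\}
\]
has dimension $n$, and its $n$-dimensional components are the $Z_v$, $v\in W$.
\end{lemma}

\begin{proof}
Over $\Pbb(V)\smallsetminus\Pbb(\fn)=h+\fn$, the set $\Gamma$ is the disjoint
union of the orbits $N([h],e_v)$, by (a) and (b). Now consider the part of
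$\Gamma$ over $\Pbb(\fn)$. The stabilizer in $\fn$ of a point of the $N$-orbit
$X(v)^\circ$ has dimension $n-\dim X(v)^\circ$. As there are finitely many
orbits, this part has dimension at most $n-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:csm}]
Choose a reduced word $w=s_{i_1}\cdots s_{i_d}$, so that $d\le n$, and let $P_i$
denote the minimal parabolic subgroups. The Bott-Samelson variety \cite{Dem} is
\[
S=\{(p_0,\dots,p_d)\in X^{d+1}: p_0=e_{\id},\
\text{$p_{j-1}$ and $p_j$ agree in $G/P_{i_j}$ for all $j$}\}.
\]
It is smooth, projective and $B$-stable, of dimension $d$. The last projection
$f:S\to X$ has image $X(w)$ and is an isomorphism over $X(w)^\circ$. By (b),
applied to each factor of $X^{d+1}$, the zero scheme of $h$ on $S$ is the
reduced finite set $S^T$.

Let $m_v$ be the number of points of $S^T$ over $e_v$. Then $m_w=1$, and $m_v=0$
unless $v\le w$. A variety with a torus action has the Euler characteristic of
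its fixed locus, so $\chi(f^{-1}(e_v))=m_v$. Since $f$ is $B$-equivariant,
\begin{equation}\label{E:first}
f_*(c^T(TS)\cap[S])=\sum_v m_v\,\csmT(X(v)^\circ).
\end{equation}

Evaluation of vector fields is a $B$-invariant section of $TS\otimes\cO(1)$ on
$\Pbb(V)\times S$. The map $\id\times f$ sends its zero scheme into $\Gamma$.
Hence the localized top Chern class pushes forward to $H^T_{2n}(\Gamma)$, which
by Lemma~\ref{lem:gamma} is the free abelian group on the classes $[Z_v]$. The
coefficients can be read off over the open set $h+\fn$. There, by (a), the zero
scheme is the reduced disjoint union of the orbits $N([h],y)$, $y\in S^T$, and
each of these maps isomorphically onto $N([h],f(y))$. Therefore
\begin{equation}\label{E:euler}
(\id\times f)_*\Bigl(\sum_{j=0}^d \zeta^j\,c^T_{d-j}(TS)
\cap[\Pbb(V)\times S]\Bigr)=\sum_v m_v[Z_v].
\end{equation}

We have $\int_{\Pbb(V)}\zeta^i=0$ for $i<n$. So, for $0\le j\le n$,
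\[
\int_{\Pbb(V)}\frac{\zeta^j}{1-\zeta}=\int_{\Pbb(V)}\frac{1}{1-\zeta}
=\frac1{c^T(V)}.
\]
Divide \eqref{E:euler} by $1-\zeta$ and push forward to $X$. By
Lemma~\ref{lem:segre} the result is
\begin{equation}\label{E:second}
f_*(c^T(TS)\cap[S])=\sum_v m_v\,c^T(V)\Segre^T(C(h,v)).
\end{equation}
By induction on the length, the terms with $v<w$ in \eqref{E:first} and
\eqref{E:second} agree. Hence so do the terms with $v=w$.
\end{proof}

\section{Characteristic cycles of Verma modules}\label{s:verma}
In this section we prove Proposition~\ref{prop:verma} and deduce the main
theorem. Recall that $\Char(\cM)$ is the cycle of the coherent sheaf $\gr\cM$ on
$T^*X$, for any good filtration of $\cM$ \cite[\S2.2]{HTT}. The proposition is
an equality of cycles that depend only on $\fg$, so in proving it we may take
$G$ simply connected.

\subsection{A one-parameter deformation}\label{ss:twisted}
Let $K$ be the kernel of the character $\rho:B\to\C^*$. Then $G/K\to X$ is a
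principal $\C^*$-bundle. Let $\tD$ be the sheaf on $X$ of $\C^*$-invariant
differential operators on $G/K$, filtered by order. Let $\tau\in\tD$ be the
vector field generating the $\C^*$-action, scaled so that
\begin{equation}\label{E:tau}
\text{along the fiber $B/K$, the vector field of each $y\in\fb$ equals
$\rho(y)\tau$.}
\end{equation}
Locally $\tD=\cD_X[\tau]$, with $\tau$ central of order one. Globally
$\tD/\tau\tD=\cD_X$, compatibly with the homomorphisms from $U(\fg)$.

The sheaf $\gr\tD$ consists of the functions on the vector bundle
$E=T^*(G/K)/\C^*$. The orthogonal complement of the Lie algebra of $K$ under the
Killing form $\langle\ ,\ \rangle$ is $\C\rho\oplus\fn$, so
\[
E=\{(x,gB):x\in g\cdot(\C\rho\oplus\fn)\}\subseteq\fg\times X.
\]
The symbol of $y\in\fg$ is the function $\langle y,x\rangle$. By \eqref{E:tau},
the symbol of $\tau$ is the coefficient of $\rho$ in $g^{-1}\cdot x$. We denote
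it by $\tau$ as well; its zero locus is $T^*X$. The cones
\[
C_v:=C(v\rho,v),\qquad v\in W,
\]
lie in $E$, and on them this function is the function $\tau$ of the
introduction.

Put $\cP=\tD/\tD\fn$, with the quotient filtration. Let $y_1,\dots,y_n$ be a
basis of $\fn$. The symbols of the $y_i$ define the subscheme
$\Sigma=E\cap(\fb\times X)$.

\begin{lemma}\label{lem:gr}
The scheme $\Sigma$ is reduced, its irreducible components are the cones $C_v$,
and $\gr\cP=\cO_\Sigma$. In particular $\tau$ acts injectively on $\gr\cP$ and
on $\cP$.
\end{lemma}

\begin{proof}
The fiber of $\Sigma$ over $e_v$ is $\C v\rho\oplus(\fn\cap v\cdot\fn)$, of
dimension $n+1-\dim X(v)^\circ$. So the part of $\Sigma$ over $X(v)^\circ$ is
irreducible of dimension $n+1$, and its closure is $C_v$. As $\dim E=2n+1$, the
scheme $\Sigma$ is a complete intersection. It is smooth at the point
$(v\rho,e_v)\in C_v$. Indeed, $E\to\fg/\fb$ is a submersion there, because $E$
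is $G$-stable and $[\fg,v\rho]+\fb=\fg$. A generically reduced complete
intersection is reduced.

It remains to see that the symbols $\bar y_i$ generate $\gr(\tD\fn)$. Work over
an affine open subset of $X$. Write a nonzero element of $\tD\fn$ as
$\sum a_iy_i$, with all $a_i$ of order at most $k$ and with $k$ minimal. Let
$\bar a_i$ be the symbols of degree $k$, and suppose that
$\sum\bar a_i\bar y_i=0$. By exactness of the Koszul complex,
$\bar a_i=\sum_j\bar b_{ij}\bar y_j$ for operators $b_{ij}=-b_{ji}$ of order at
most $k-1$. Then
\[
\sum_i a_iy_i=\sum_i\Bigl(a_i-\sum_j b_{ij}y_j\Bigr)y_i
+\sum_{i<j}b_{ij}[y_j,y_i].
\]
Since $[y_j,y_i]\in\fn$, this contradicts the minimality of $k$. So the symbol
of our element is $\sum\bar a_i\bar y_i$, as required.
\end{proof}

\subsection{Separating the components}
Since $\ft$ normalizes $\fn$, right multiplication makes $\Sym\ft$ act on $\cP$
by endomorphisms of left $\tD$-modules. We regard elements of $\Sym\ft$ as
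polynomials in a variable $\lambda\in\ft^*$.

\begin{lemma}\label{lem:HC}
For every $W$-invariant polynomial $F$ on $\ft^*$, the endomorphisms
$F(\lambda+\rho)$ and $F((\tau-1)\rho)$ of $\cP$ are equal.
\end{lemma}

\begin{proof}
By Harish-Chandra's theorem \cite[\S1.10]{Hum}, there is a central element $z$
of $U(\fg)$ in $F(\lambda+\rho)+U(\fg)\fn$. Conjugating by the longest element
of $W$ gives $z\in F(\lambda-\rho)+U(\fg)\fn^-$, where $\fn^-$ is opposite to
$\fn$. An element of weight zero in $U(\fg)\fn^-$ lies in $\fn U(\fg)$, so
$z\in F(\lambda-\rho)+\fn U(\fg)$. By \eqref{E:tau}, for every local function
$\phi$ on $G/K$, the functions $z\phi$ and $F(\tau\rho-\rho)\phi$ therefore
agree along $B/K$. Both operators are $G$-invariant, so $z=F((\tau-1)\rho)$ in
$\tD$. Finally, $z\equiv F(\lambda+\rho)$ modulo $\tD\fn$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:verma}]
The equations $F(\lambda+\rho)=F(-\rho)$, for invariant $F$, define the reduced
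set of points $-v\rho-\rho$, because $\rho$ has trivial stabilizer in $W$. So
Lemma~\ref{lem:HC} and the Chinese remainder theorem give
\begin{equation}\label{E:sum}
\cP/\tau\cP=\cD_X/\cD_X\fn=\bigoplus_{v\in W}\cM_v,
\end{equation}
where $\ft$ acts on $\cM_v$, from the right, through $-v\rho-\rho$.

Choose $t\in\ft$ such that the numbers $a_v=(v\rho)(t)$ are distinct, and define
commuting endomorphisms of $\cP$ by
\[
\theta_v=t+\rho(t)-(\tau-1)a_v.
\]
They have three properties.
\begin{itemize}
\item[(i)] On the summand $\cM_u$ of \eqref{E:sum}, $\theta_v$ is the scalar
$a_v-a_u$.
\item[(ii)] On the component $C_u$ of $\Sigma$, the symbol of $\theta_v$ is
$(a_u-a_v)\tau$.
\item[(iii)] $\prod_{v\in W}\theta_v=0$.
\end{itemize}
Property (i) is immediate, and (ii) holds because $x\in\tau\,u\rho+\fn$ on
$C_u$. For (iii), the coefficients of the polynomial $\prod_v(\xi-(v\mu)(t))$ in
$\xi$ are $W$-invariant functions of $\mu\in\ft^*$. By Lemma~\ref{lem:HC}, we
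therefore have on $\cP$
\[
\prod_v\bigl(\xi-(\tau-1)a_v\bigr)=\prod_v\bigl(\xi-(v(\lambda+\rho))(t)\bigr).
\]
Substituting $\xi=(\lambda+\rho)(t)=t+\rho(t)$ kills the factor $v=\id$ on the
right.

Now let $\cK\subseteq\cP$ be the kernel of $\theta_w$, with the induced
filtration. By (iii), it contains the image of $\pi=\prod_{v\ne w}\theta_v$. We
determine $\cK/\tau\cK$ and $\gr\cK$.

Since $\tau$ is injective on $\cP$, we have $\cK\cap\tau\cP=\tau\cK$. So
$\cK/\tau\cK$ is a submodule of \eqref{E:sum} which is killed by $\theta_w$ and
contains the image of $\pi$. By (i),
\[
\cK/\tau\cK=\cM_w.
\]
Likewise $J=\gr\cK$ is an ideal of $\cO_\Sigma$ which is killed by the symbol of
$\theta_w$ and contains the symbol of $\pi$. By (ii), it vanishes on $C_u$ for
$u\ne w$, but not on $C_w$. As $\Sigma$ is reduced, restriction identifies $J$
with a nonzero ideal of $\cO_{C_w}$.

Since $\tau$ is injective on $J$, we have $\gr(\tau\cK)=\tau J$. So the quotient
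filtration on $\cM_w$ satisfies $\gr\cM_w=J/\tau J$. This sheaf is coherent, and
its cycle is $\Char(\cM_w)$. Let $A$ be the local ring of $C_w$ along a
component of $\{\tau=0\}$. Then $A/JA$ has finite length, so the kernel and
cokernel of $\tau$ on it have equal lengths. The snake lemma gives
\[
\length(JA/\tau JA)=\length(A/\tau A).
\]
Thus the cycle of $J/\tau J$ is $\dv_{C_w}\tau$.
\end{proof}

\subsection{Proof of the main theorem}
By Proposition~\ref{prop:verma} and Lemma~\ref{lem:segre},
\[
\Segre^T(\Char(\cM_w))=\Segre^T(\dv_{C_w}\tau)=\Segre^T(C(w\rho,w)).
\]
Proposition~\ref{prop:csm}, with $h=w\rho$, now gives Theorem~\ref{thm:main}.
\qed

\begin{example}
Let $G=\mathrm{SL}_2$, so that $X=\Pbb^1$, $R^+=\{\alpha\}$ and $V=\fb$. For the
reflection $s$, the cone $C_s$ is the blow-up of the plane $\fb$ at the origin.
The divisor of $\tau$ is the total transform of the line $\fn$. It consists of
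the exceptional curve, which is the zero section of $T^*X$, and the proper
transform, which is the cotangent fiber at $e_{\id}$. The theorem reads
\[
\csmT(X(s)^\circ)=(1+\alpha)\Bigl([X]+\frac{[e_{\id}]}{1+\alpha}\Bigr)
=(1+\alpha)[X]+[e_{\id}].
\]
This equals $c^T(TX)\cap[X]-[e_{\id}]$: both classes restrict to $1+\alpha$ at
$e_s$ and to $1$ at $e_{\id}$.
\end{example}

\section{Equivariant positivity}
We finish by deducing Corollary~\ref{cor:pos} from Proposition~\ref{prop:csm}.
The notation is that of \S\ref{ss:regular}. Let $Y(v)$ be the opposite Schubert
variety, of codimension $\ell(v)=\dim X(v)$. The classes $[Y(v)]$ form the basis
dual to the classes $[X(v)]$, and $X(u)^\circ\cap Y(v)$ is empty or of dimension
$\ell(u)-\ell(v)$; see \cite{Gra,Ric}.

\begin{proof}[Proof of Corollary~\ref{cor:pos}]
Let $r:\Pbb(V)\times X\to\Pbb(V)$ be the projection. By
Proposition~\ref{prop:csm}, Lemma~\ref{lem:segre} and the projection formula,
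\[
c^T(v;w)=c^T(V)\int_{\Pbb(V)}
\frac{r_*\bigl([Z_w]\cdot[\Pbb(V)\times Y(v)]\bigr)}{1-\zeta}.
\]
Since $Z_w$ is $N$-stable of dimension $n$, its fibers over $X(u)^\circ$ have
dimension at most $n-\ell(u)$. Hence $Z_w$ meets $\Pbb(V)\times Y(v)$ in
dimension at most $n-\ell(v)$, that is, properly. The numerator is therefore the
class of an effective $T$-stable cycle in $\Pbb(V)$. Gr\"obner degeneration with
respect to a basis of weight vectors preserves the equivariant class, and
replaces this cycle by a nonnegative integer combination of coordinate subspaces
$\Pbb(V')$; see \cite[\S1.7]{KM}. Each such subspace contributes
$c^T(V)/c^T(V')$, which is $\prod_{\alpha\in I}(1+\alpha)$ for the set $I$ of
nonzero weights of $V/V'$.

Finally, each Schubert cell of $G/P$ is the isomorphic image of a Schubert cell
of $G/B$, so its CSM class is the push-forward of the class of that cell. The
push-forward of each $[X(v)]$ is a Schubert class or zero. The assertion for
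$G/P$ follows.
\end{proof}

\end{document}
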